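\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{The singular values of the resolvent of an elliptic quadratic differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{proof}{\vspace{.3cm}\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: Every singular value of the resolvent of a semiclassical elliptic quadratic differential operator is estimated from above and below, at an arbitrary distance from the spectrum. This gives the optimal constant in the superexponential growth caused by Jordan blocks. The number and the product of the exponentially large singular values are determined asymptotically.

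\tableofcontents

\section{Introduction and statement of results}

A standard way to estimate the resolvent of a non-selfadjoint operator is to dominate its norm by a determinant. For semiclassical operators on $\R^n$ this produces bounds of size $\exp(\Oo(h^{-n}))$,~\cite{Markus},~\cite{DSZ}, whereas the usual analytic quasimodes only force the resolvent to be as large as $e^{1/(Ch)}$. Hitrik, Sj\"ostrand and Viola~\cite{HSV} proved that for elliptic quadratic operators the smaller size is the correct one at a fixed distance from the spectrum, and that at most a logarithm is lost in the exponent at polynomially small distances. The norm is only the first of the singular values entering the determinant. In this note we estimate all of them, from both sides, with no restriction on the distance to the spectrum.

\medskip\noindent
Let $q$ be a complex-valued quadratic form on $\R^{2n}$ with $\Re q$ positive definite, and let $P=q^w(x,hD_x)$ act on $L^2(\R^n)$ with its maximal domain. We write $\Sigma=q(\R^{2n})$, a closed sector. Let $F=\frac12H_q$ be the Hamilton map, let $\lambda_1,\dots,\lambda_n$ be its eigenvalues in the upper half-plane, and put $\rho_j=2\lambda_j/i$. According to~\cite{Sj74}, the spectrum of $P$ consists of the eigenvalues
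$$
\mu_\alpha=h\sum_{j=1}^n\rho_j\Big(\alpha_j+\frac12\Big),\qquad \alpha\in\N^n,\quad \N=\{0,1,\dots\}.
$$
They lie in the cone $\Gamma=\{\rho\cdot a;\ a\in[0,\infty)^n\}\subset\Sigma$. We always assume that $z\notin\Spec(P)$; when $z$ is fixed, this is a restriction on $h$. We put
$$
R(z)=(P-z)^{-1},\qquad d=\dist(z,\Spec(P)).
$$
Theorem 1.1 of~\cite{HSV} states that, for $z$ bounded,
\begin{equation}\label{old}
\log\|R(z)\|\le
\begin{cases}
\Oo(h^{-1}) & \text{if } d\ge 1/C,\\
\Oo(h^{-1}\log(1/h)) & \text{if } d\ge h^L/C.
\end{cases}
\end{equation}
An example with $n=2$ is given there in which the logarithm occurs.

\medskip\noindent
Let $\|R(z)\|=s_1\ge s_2\ge\cdots$ be the singular values of $R(z)$. Split the generalized eigenspaces of $P$ into Jordan blocks. To a block with eigenvalue $\mu$ and length $\ell$ attach the number
$$
\ell\,\log^+\frac1{|z-\mu|},
$$
and let $J_1\ge J_2\ge\cdots$ be these numbers in decreasing order. They can be read off from $F$. To the $r$ indices $j$ belonging to a Jordan block of $F$ of size $r$, assign the weights $\omega_j=1-r,3-r,\dots,r-1$. We shall see that the number of blocks of $P$ with eigenvalue $\mu$ and length $\ell$ is
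\begin{equation}\label{blocks}
m(\mu,\ell-1)-m(\mu,\ell+1),\qquad m(\mu,j)=\#\{\alpha;\ \mu_\alpha=\mu,\ \omega\cdot\alpha=j\}.
\end{equation}
Our first result contains both bounds in (\ref{old}) and makes them two-sided.

\begin{theo}\label{T1}
Let $\Omega\subset\subset\C$. There exist $h_0,C>0$ such that for all $h\in(0,h_0]$, all $z\in\Omega\setminus\Spec(P)$ and all $k\ge1$,
\begin{equation}\label{main}
\big|\log^+s_k-J_k\big|\le \frac Ch .
\end{equation}
In particular,
\begin{equation}\label{norm}
\log^+\|R(z)\|=\max_{\alpha\in\N^n}\,(1+\omega\cdot\alpha)\log^+\frac1{|z-\mu_\alpha|}+\Oo(h^{-1}).
\end{equation}
\end{theo}

\noindent
The size of $J_k$ is governed by a linear program,
$$
c(z)=\max\{\omega\cdot a;\ a\in[0,\infty)^n,\ \rho\cdot a=z\},\qquad z\in\Gamma.
$$
The function $c\ge0$ is piecewise linear. It vanishes when $F$ is diagonalizable, and otherwise it is positive on the whole relative interior of $\Gamma$.

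\begin{coro}\label{C1}
Let $z\in\Gamma$. For $h$ small enough,
\begin{equation}\label{cz}
\frac{c(z)}h\log\frac1h-\frac Ch\le\log\|R(z)\|\le\Big(1+\frac{c(z)}h\Big)\log\frac1d+\frac Ch.
\end{equation}
Assume in addition that $F$ is not diagonalizable, that $z$ lies in the relative interior of $\Gamma$, and that $d\ge h^L$ for some fixed $L$. Let $\nu\in\{1,2\}$ be the real dimension of $\Gamma$. If $h^{1+\nu-n}\log(1/h)\le k=o(h^{1-n})$, then
\begin{equation}\label{tail}
\log s_k=\Big(\frac{c(z)}\nu+o(1)\Big)\frac1h\log\frac{h^{1-n}}k .
\end{equation}
\end{coro}

\noindent
Thus the logarithm in (\ref{old}) occurs for every non-diagonalizable $F$, throughout the relative interior of $\Gamma$. When $d\ge h/C$, we obtain $\|R(z)\|=h^{-c(z)/h}e^{\Oo(1/h)}$.

\medskip\noindent
We next determine for which $k$ the term $1/h$ in (\ref{main}) is really present. Put
$$
\kappa=\frac1i\{q,\bar q\}=-2\{\Re q,\Im q\}.
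$$
The operator $P$ is normal precisely when $\kappa\equiv0$. The set $\Sigma_+(z)=\{q=z,\ \kappa>0\}$ is a symplectic submanifold of codimension two, and we let $V(z)$ be its volume with respect to $\sigma^{n-1}/(n-1)!$, where $\sigma$ is the symplectic form.

\begin{theo}\label{T2}
Assume that $n\ge2$, that $P$ is not normal, and that $z$ is an interior point of $\Sigma$. Then $0<V(z)<\infty$. Put $k_h=(2\pi h)^{1-n}V(z)$. For every $\eps>0$ there is $C>0$ such that, for $h$ small enough,
\begin{align}
\frac1C\Big(\frac1h+J_k\Big)\le\log s_k&\le C\Big(\frac1h+J_k\Big), && k\le(1-\eps)k_h,\label{below}\\
s_k&\le C\Big(\frac1h\log\frac1h\Big)^{1/2}, && k\ge(1+\eps)k_h.\label{above}
\end{align}
The logarithm in {\rm(\ref{above})} can be omitted if $z$ is a regular value of $q$. If $z\notin\Gamma$, we have in addition
\begin{equation}\label{edge}
s_k\ge e^{-\eps/h}\|R(z)\|,\qquad k\le k_h/C.
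\end{equation}
\end{theo}

\noindent
In other words, the exponential resolvent estimate becomes a polynomial one on a subspace of codimension $(1+\eps)k_h$, and on no subspace of codimension less than $(1-\eps)k_h$.

\medskip\noindent
Finally, we compute the product of the large singular values. Let $q_0=\frac12\sum_j\rho_j(x_j^2+\xi_j^2)$, whose quantization is normal and has the same spectrum as $P$. Choose $\eta>0$ so small that $z+2\pi ij/\eta\notin\Sigma$ for all integers $j\ne0$, and put
$$
U(z)=\int_{\R^{2n}}\log\left|\frac{1-e^{\eta(z-q(X))}}{1-e^{\eta(z-q_0(X))}}\right|dX .
$$

\begin{theo}\label{T3}
Let $z\in\C$, and let $h\to0$ in such a way that $h\log^+(1/d)\to0$. Then
\begin{equation}\label{prod}
\sum_{k;\ s_k\ge1/h}\log s_k=(2\pi h)^{-n}\big(U(z)+o(1)\big).
\end{equation}
\end{theo}

\noindent
{\it Remark}. Under the assumptions of Theorems \ref{T2} and \ref{T3}, the sum in (\ref{prod}) has $(1+o(1))k_h$ terms, and $U(z)>0$. The geometric mean of the large singular values is therefore
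$$
\exp\Big(\frac{U(z)+o(1)}{2\pi V(z)\,h}\Big),
$$
with or without Jordan blocks. This accounts for the gap mentioned at the beginning: the product really has size $\exp(Ch^{-n})$, but it is shared among about $h^{1-n}$ factors.

\medskip\noindent
{\it Remark}. The most complete statement would be that $h\log s_k$ converges whenever $k/k_h$ tends to a limit in $(0,1)$. We do not prove this. In that range we obtain the order of magnitude of each term and the asymptotic value of the mean. Nor do we know whether (\ref{edge}) extends to $z\in\Gamma$ when $F$ is diagonalizable and $d$ is not too small. By (\ref{below}) and (\ref{cz}), it fails where $c(z)>0$; indeed, (\ref{prod}) bounds $h\log s_k$ for $k\asymp k_h$.

\medskip\noindent
The lower bound $e^{1/(Ch)}$ for the norm goes back to~\cite{DSZ},~\cite{PS}. Upper bounds like (\ref{old}) were obtained for partially elliptic operators by Viola~\cite{Viola}, who also studied the growth of spectral projections, following the one-dimensional work~\cite{DK}. Exponentially small singular values have been counted for the $\bar\partial$ operator on a Riemann surface in~\cite{SV},~\cite{HSVo}. The full distribution is found there, and (\ref{below}), (\ref{above}) correspond to the limit of small decay rates.

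Our proof of Theorem \ref{T1} rests on the reduction of~\cite{HSV}, combined with the classical use of $\mathfrak{sl}_2$ to find Jordan forms. See~\cite{KYTK} for the latter in a fermionic setting, and~\cite{CL} for Jordan forms of Ornstein--Uhlenbeck operators. The heat kernel method at double characteristics is due to Menikoff and Sj\"ostrand~\cite{MeSj}. The regularization of determinants follows ideas of~\cite{MelSj},~\cite{HaSj}, and the description of the complex time evolution as a change of variables is taken from~\cite{AV}.

\medskip\noindent
Section 2 recalls the normal form and proves Theorem \ref{T1} and its corollary. The bound (\ref{above}) is derived in Section 3 from a heat trace estimate. In Section 4 we construct large spaces of quasimodes and finish the proof of Theorem \ref{T2}. Theorem \ref{T3} is proved in Section 5.

\section{The normal form and the finite-dimensional analysis}

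For a real function $\Psi$ on $\C^n$, let $\|\cdot\|_\Psi$ be the norm in $L^2(\C^n;e^{-2\Psi/h}L(dx))$, and let $H_\Psi$ be the subspace of entire functions. We quote Propositions 2.1, 3.2 and 3.3 of~\cite{HSV} in the following form.

\begin{prop}\label{NF}
There is a positive definite real quadratic form $\Phi$ on $\C^n$ such that $P$ is unitarily equivalent to
$$
hAx\cdot\partial_x+\frac h2\tr A\quad\text{on }H_\Phi,
$$
with the domain $\{u\in H_\Phi;\ \|(1+|x|^2)u\|_\Phi<\infty\}$. Here $A$ is similar to the part of $2F/i$ belonging to $\lambda_1,\dots,\lambda_n$. The associated canonical transformation identifies $(\R^{2n},\sigma)$ with $(\C^n,2i\partial\bar\partial\Phi)$, and $q$ with $p=2Ax\cdot\partial_x\Phi$.

Given a bounded set $\Omega'\subset\C$, there is an integer $N\asymp1/h$ with the following properties, for $h$ small. The projection $\Pi$ onto the Taylor polynomial of degree $<N$ commutes with $P$, has norm at most $e^{C/h}$, and
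\begin{equation}\label{ell}
\|u\|_\Phi\le C\|(P-z)u\|_\Phi,\qquad \Pi u=0,\quad z\in\Omega'.
\end{equation}
\end{prop}

\noindent
We take for $\Omega'$ the set of points at distance at most $1$ from $\Omega$. Only Jordan blocks in the range of $\Pi$ then contribute to the $J_k$.

The statement is invariant under linear changes of $x$. We may thus assume that, in the variables $x_1,\dots,x_r$ of a Jordan block of $A$, the nilpotent part of $Ax\cdot\partial_x$ is
$$
\sum_{j=1}^{r-1}\sqrt{j(r-j)}\,x_{j+1}\partial_{x_j}.
$$
Let $E$ be the sum of these operators over the blocks, so that $Px^\alpha=\mu_\alpha x^\alpha+hEx^\alpha$. Equip the polynomials with the scalar product of $H_{\Phi_0}$, where $\Phi_0=|x|^2/2$. The adjoint of $x_i\partial_{x_j}$ is then $x_j\partial_{x_i}$. Since
$$
(j-1)(r-j+1)-j(r-j)=2j-r-1,
$$
we find that $[E,E^*]x^\alpha=(\omega\cdot\alpha)x^\alpha$, and that $E$, $E^*$, $[E,E^*]$ form an $\mathfrak{sl}_2$-triple.

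The triple preserves the span of the $x^\alpha$ with given $|\alpha|=m$ and $\mu_\alpha=\mu$. This span is therefore an orthogonal sum of irreducible representations. A summand of dimension $\ell$ has the weights $1-\ell,3-\ell,\dots,\ell-1$, so $\ell\le1+(n-1)m$, and it has an orthonormal basis with
$$
Ev_j=\sqrt{j(\ell-j)}\,v_{j+1},\qquad 1\le j\le \ell.
$$
The summands are the Jordan blocks of $P$. Counting weights gives (\ref{blocks}), and shows that the greatest length of a block with eigenvalue $\mu$ is $1+\max\{\omega\cdot\alpha;\ \mu_\alpha=\mu\}$. Hence (\ref{norm}) follows from (\ref{main}).

\medskip\noindent
{\it Proof of Theorem \ref{T1}.} Consider a block of degree $m<N$, so that $\ell=\Oo(1/h)$. For $0\le j<\ell$ we have $(hE)^jv_1=\gamma_jv_{j+1}$, where
$$
e^{-1/h}\le h^jj!\le\gamma_j=h^j\Big(\frac{j!\,(\ell-1)!}{(\ell-1-j)!}\Big)^{1/2}\le(h\ell)^j\le e^{C/h}.
$$
Define a new Hilbert norm on $H_\Phi$ as follows. The vectors $(hE)^jv_1$, for all blocks of degree $<N$, are declared orthonormal and orthogonal to $\ker\Pi$. On $\ker\Pi$ we keep the old norm.

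On polynomials of degree $<N$ the norms $\|\cdot\|_\Phi$ and $\|\cdot\|_{\Phi_0}$ agree up to a factor $e^{C/h}$, because $\Phi\asymp|x|^2$ and monomials are orthogonal for radial weights. Using also the bound on $\Pi$, we see that the new and the old norm agree up to a factor $e^{C/h}$. By the min-max principle, the change of norm moves each $\log s_k$ by $\Oo(1/h)$.

In the new norm, $R(z)$ is an orthogonal sum of an operator of norm $\Oo(1)$, by (\ref{ell}), and of matrices $(w+S)^{-1}$. Here $w=\mu-z$ and $S$ is the standard nilpotent shift on $\C^\ell$. The finite Neumann series gives $\|(w+S)^{-1}\|\le\ell$ if $|w|\ge1$, and
$$
|w|^{-\ell}\le\|(w+S)^{-1}\|\le\ell|w|^{-\ell}\qquad\text{if }|w|<1.
$$
In the latter case, on the hyperplane where $S^*Su=u$ we have
$$
\|(w+S)u\|\ge\|(1+wS^*)u\|\ge\|u\|/\ell,
$$
so the other singular values of $(w+S)^{-1}$ are at most $\ell$. Since $\log\ell=\Oo(\log(1/h))$, we obtain (\ref{main}). \hfill$\Box$

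\medskip\noindent
{\it Proof of Corollary \ref{C1}.} Since $\sum\omega_j=0$ and $c$ is Lipschitz on $\Gamma$, a block with eigenvalue $\mu$ satisfies
\begin{equation}\label{len}
\ell\le1+c(\mu)/h\le1+(c(z)+C|\mu-z|)/h.
\end{equation}
As $r\log^+(1/r)\le1$, this gives the upper bound in (\ref{cz}). For the lower bound, take a maximizer $a$ in the definition of $c(z)$, and use $\alpha=a/h+\Oo(1)$ in (\ref{norm}).

To prove (\ref{tail}), write $c=c(z)$ and $\vartheta=kh^{n-1}\to0$, and fix $\eps>0$ small. Choose $\nu$ of the $\rho_j$ which are independent over $\R$. Fixing the remaining $\alpha_j$, we see that
\begin{equation}\label{count}
\#\{\alpha;\ |\mu_\alpha-z|\le r\}\le C(r+h)^\nu h^{-n},\qquad 0<r\le1.
\end{equation}
Consider the blocks with $\ell\log^+(1/|\mu-z|)>t/h$, where $t$ is large. They have $|\mu-z|\le e^{-t/C}$, so by (\ref{len}) and $d\ge h^L$,
$$
\frac t{L\log(1/h)}\le h\ell\le c+\eps.
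$$
Those with $2^{-j-1}<h\ell/(c+\eps)\le2^{-j}$ satisfy $|\mu-z|\le r_j:=\exp(-2^jt/(c+\eps))$. By (\ref{count}) there are at most $C2^j(r_j+h)^\nu h^{1-n}$ of them. The total number is thus at most
$$
Ch^{1-n}\Big(e^{-\nu t/(c+\eps)}+\frac{h^\nu}t\log\frac1h\Big).
$$
For $t=\nu^{-1}(c+2\eps)\log(1/\vartheta)$ this is $o(k)$, and hence $J_k\le t/h$.

Conversely, since $z$ is in the relative interior of $\Gamma$, there is $a\in(0,\infty)^n$ with $\rho\cdot a=z$ and $\omega\cdot a>c-\eps$. For $Ch\le r\le1/C$, counting lattice points with $h\alpha$ near $a$ gives at least $r^\nu h^{-n}/C$ multi-indices with $|\mu_\alpha-z|\le r$ and $h\,\omega\cdot\alpha>c-\eps$. The corresponding monomials lie in a sum of blocks of lengths between $(c-\eps)/h$ and $C/h$. For $r=(C'\vartheta)^{1/\nu}\gg h$, with $C'$ large, there are at least $k$ such blocks. So $J_k\ge(c-\eps)h^{-1}\log(1/r)$, and (\ref{tail}) follows from (\ref{main}). \hfill$\Box$

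\section{A heat trace estimate}

In this section we work on $\R^n$ and write $T=P-z$. On the regular part of $q^{-1}(z)$, let $d\lambda$ be the Liouville measure, given by $dX=d\lambda\,d\Re q\,d\Im q$. We then have $V(z)=\frac12\int\kappa_+\,d\lambda$.

\begin{lemma}\label{vol}
Let $z$ be an interior point of $\Sigma$. For $r>0$ small and $0<\delta\le1/2$,
\begin{equation}\label{vols}
\begin{split}
\vol\{|q-z|\le r\}&\le Cr^2\log(1/r),\\
\vol\{|q-z|\le r,\ |\kappa|\ge\delta\}&\le Cr^2\log(1/\delta).
\end{split}
\end{equation}
Moreover $V(z)<\infty$, and $V(z)>0$ if $P$ is not normal.
\end{lemma}

\begin{proof}
The real quadratic form $g=\Im(\bar zq)$ is indefinite, so its rank $m$ is at least $2$. The set $\{|q-z|\le r\}$ lies in a shell $|X|\asymp1$, and meets each ray in an interval of length $\Oo(r)$. On this set $|g|\le Cr$ and $|\kappa|\le C|\nabla g|$. Scaling the $m$ variables on which $g$ depends gives
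$$
\vol\{|X|\le C,\ |g|\le Cr,\ |\nabla g|\asymp2^{-j}\}\le C2^{-jm}4^jr\le Cr.
$$
The set $\{|X|\le C,\ |\nabla g|\le r^{1/2}\}$ also has volume $\Oo(r)$. Summing over $j$ and using polar coordinates, we get (\ref{vols}). Letting $r\to0$ gives $\lambda(\{|\kappa|>\delta\})\le C\log(1/\delta)$, and hence $V(z)<\infty$.

Suppose that $V(z)=0$. By homogeneity, $\kappa\le0$ on $g^{-1}(0)$, so the quadratic form $b=H_{\Re q}g=-\frac12(\Re z)\kappa$ is nonnegative there. Finsler's lemma gives $c\in\R$ with $b\ge cg$. (If $g(X)>0>g(Y)$, evaluating $b$ at the two zeros of $g$ on $X+\R Y$ yields $b(X)/g(X)\ge b(Y)/g(Y)$.) Along an orbit of $H_{\Re q}$, the function $g$ is almost periodic in $t$ and $e^{-ct}g$ is nondecreasing. If $g$ vanishes at $t=0$, it is $\ge0$ for $t>0$ and $\le 0$ for $t<0$, so it vanishes identically. Thus $b=0$ on $g^{-1}(0)$. Applying Finsler's lemma to $-b$ as well, we get $b=cg$. The orbits are bounded, so $c=0$ and $\kappa\equiv0$.
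\end{proof}

\begin{prop}\label{heat}
For every $z\in\C$ we have
\begin{equation}\label{crude}
\#\{k;\ s_k\ge1/r\}\le Crh^{-n},\qquad h^{1/2}\le r\le1.
\end{equation}
Let $z$ be an interior point of $\Sigma$. Put $\Lambda=1$ if $z$ is a regular value of $q$, and $\Lambda=\log(1/h)$ otherwise. For each $\eps>0$ there is $K\ge1$ such that, for $h$ small,
\begin{equation}\label{trace}
\tr e^{-tT^*T/h}\le(2\pi h)^{1-n}(V(z)+\eps),\qquad t=K\Lambda.
\end{equation}
\end{prop}

\begin{proof}
Translating to $X\in\R^{2n}$ and rescaling by $h^{1/2}$, we see that $h^{-1/2}T$ is unitarily equivalent to $L+h^{1/2}Q$, where
$$
L=w+l(y,D_y),\quad w=w(X)=h^{-1/2}(q(X)-z),\quad l=dq(X),\quad Q=q^w(y,D_y).
$$
Put $H=(L+h^{1/2}Q)^*(L+h^{1/2}Q)$ and $\phi=\pi^{-n/4}e^{-y^2/2}$. The resolution of the identity by coherent states gives
\begin{equation}\label{coh}
\tr e^{-tT^*T/h}=(2\pi h)^{-n}\int(e^{-tH}\phi,\phi)\,dX.
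\end{equation}

\noindent
{\it The elliptic region.} When $|w|\ge\langle X\rangle$, the operator $H-|w|^2$ is a polynomial of degree four in $(y,D_y)$ with coefficients $\Oo(|w|\langle X\rangle)$. Hence $\|(H-|w|^2)^M\phi\|\le C_M(|w|\langle X\rangle)^M$. Chebyshev's inequality for the spectral measure of $\phi$ gives, for all $X$, all $t>0$ and all $M$,
\begin{equation}\label{far}
(e^{-tH}\phi,\phi)\le e^{-t|w|^2/2}+C_M\min(1,\langle X\rangle/|w|)^{2M}.
\end{equation}
Since $\Re q$ is positive definite, $\vol\{|q-z|\le r\}\le Cr$ for $r\le1$. Integrating (\ref{far}) with $t=h/r^2$ proves (\ref{crude}).

From now on $t=K\Lambda$. By (\ref{far}), the complement of $D=\{X;\ |w|\le h^{-1/10}\}$ contributes $\Oo(h^\infty)$ to (\ref{coh}). The set $D$ is bounded, and $\vol D=\Oo(h^{4/5}\log(1/h))$ by (\ref{vols}). Errors of size $\Oo(h^{2/5}t^C)$ on $D$ therefore contribute $o(h)$ to the integral.

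\medskip\noindent
{\it The model operator.} We have $[L,L^*]=\kappa$, with $\kappa=\kappa(X)$, so the Weyl symbol of $L^*L$ is $|w+l|^2-\kappa/2$. By Mehler's formula~\cite{Ho95}, the Weyl symbol of $e^{-tL^*L}$ is $\mathcal G(\kappa,w+l(Y))$, where
$$
\mathcal G(\kappa,\zeta)=\Big(1+\tanh\frac{t\kappa}2\Big)e^{-\theta|\zeta|^2},\qquad\theta=\frac2\kappa\tanh\frac{t\kappa}2,
$$
and $\theta=t$ for $\kappa=0$. Direct computation gives
\begin{equation}\label{G}
\frac1t\le\frac1\theta\le\frac{|\kappa|}2+\frac1t,\qquad|\nabla\mathcal G|\le Ct,\qquad
\int\mathcal G\,L(d\zeta)=\frac{\pi\kappa}{1-e^{-t\kappa}}\le\pi\Big(\kappa_++\frac1t\Big).
\end{equation}
For $X\in D$ and $0\le s\le t$, each derivative of the symbol of $e^{-sL^*L}$ is bounded by a power of $t$. So is each Schwartz seminorm of $e^{-sL^*L}\phi$. The coefficients of $H-L^*L$ are $\Oo(h^{2/5})$, and Duhamel's formula gives
$$
(e^{-tH}\phi,\phi)=\pi^{-n}\int\mathcal G(\kappa(X),w+l(Y))\,e^{-|Y|^2}dY+\Oo(h^{2/5}t^C).
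$$
Put $X'=X+h^{1/2}Y$. Then $w+l(Y)=w(X')-h^{1/2}q(Y)$ and $\kappa(X)=\kappa(X')+\Oo(h^{1/2}\langle Y\rangle^2)$. By (\ref{G}) we may replace the first factor in the integrand by $\mathcal G(\kappa(X'),w(X'))$. This function has integral $\Oo(h^\infty)$ over $X'\notin D$. Integrating in $X$ first, we conclude that
\begin{equation}\label{red}
(2\pi h)^n\tr e^{-tT^*T/h}\le\int_D\mathcal G(\kappa(X),w(X))\,dX+o(h).
\end{equation}

\noindent
{\it The remaining integral.} Fix $\delta>0$ small, and split the integral by a smooth cutoff into parts where $|\kappa|\ge\delta$ and where $|\kappa|\le2\delta$. On the first part $q$ is a submersion, and we use $\Re q$, $\Im q$ as two of the local coordinates. Freezing $\kappa$, the cutoffs and the Jacobian at $q=z$ changes the integrand by $\Oo_\delta(th^{2/5})$. By (\ref{G}), this part is at most
$$
2\pi hV(z)+C_\delta h/t+o(h).
$$
Where $|\kappa|\asymp2^{-j}\ge1/t$, we have $\theta\ge2^j/C$, and the second bound in (\ref{vols}) gives a contribution $\Oo(j2^{-j}h)$. Where $|\kappa|\le2/t$, we have $\theta\ge t/2$, and the contribution is $\Oo(h\Lambda/t)$. Here we use the first bound in (\ref{vols}), which holds without the logarithm at a regular value. The right hand side of (\ref{red}) is thus at most
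$$
2\pi h\Big(V(z)+C\delta\log\frac1\delta+\frac{C_\delta}K+o(1)\Big).
$$
We choose first $\delta$ and then $K$.
\end{proof}

\noindent
The number of $k$ with $s_k^{-2}\le\eps h/t$ is at most $e^\eps\tr e^{-tT^*T/h}$. Since $\eps$ is arbitrary, (\ref{above}) follows, together with its improvement at regular values.

\section{Spaces of quasimodes}

We return to $H_\Phi$, and assume the hypotheses of Theorem \ref{T2}. We have
$$
T=h\mathcal X-z_h,\qquad\mathcal X=Ax\cdot\partial_x,\qquad z_h=z-\frac h2\tr A.
$$
If $u$ belongs to the domain of $P$ or to $C_0^\infty$, and $g\in H_\Phi$, an integration by parts gives
\begin{equation}\label{ibp}
(Tu,g)_\Phi=\Big(\big(p-z-\tfrac h2\tr A\big)u,g\Big)_\Phi.
\end{equation}
We shall use H\"ormander's theorem~\cite{Ho65}: if the Levi form of $\Psi$ is bounded below by a positive constant and $u_0\in C_0^\infty$, then there is an entire function $u$, depending linearly on $u_0$, with $\|u-u_0\|_\Psi\le Ch^{1/2}\|\bar\partial u_0\|_\Psi$.

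\begin{prop}\label{quasi}
For every $\eps>0$ there is $C>0$ such that, for $h$ small, we have $\|Tu\|_\Phi\le e^{-1/(Ch)}\|u\|_\Phi$ on a subspace of dimension at least $(1-\eps)k_h$.
\end{prop}

\begin{proof}
Let $x_0\in\Sigma_+(z)$. Choose holomorphic coordinates $(t,y)\in\C\times\C^{n-1}$ centered at $x_0$, with $\mathcal X=\partial_t$. Put $\varphi=\Phi-\Re(zt)$, so that $p-z=2\partial_t\varphi$. After adding a linear function of $y$ to $t$ and changing $y$ linearly, we may assume that the quadratic part of $\varphi$ is
$$
\frac12\Big(a|t|^2+|y|^2+\Re(\beta t^2+2t\,\gamma\cdot y)\Big),\qquad a>0,
$$
up to a pluriharmonic function of $y$. Then $p-z=a\bar t+\beta t+\gamma\cdot y+\Oo(|(t,y)|^2)$. The bracket $\kappa$ equals $|\bar\partial p|^2-|\partial p|^2$, computed in the metric dual to twice the Levi form. Hence
\begin{equation}\label{br}
0<\kappa(x_0)=a-|\beta|^2/a-|\gamma|^2.
\end{equation}
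In particular $a>|\beta|$. So $\varphi(\cdot,y)$ has a nondegenerate local minimum $t(y)$, and $\Sigma_+(z)$ is locally the graph $t=t(y)$. The Levi form of $\varphi^\flat(y)=\varphi(t(y),y)$ at $0$ is
$$
\frac12\Big(|y|^2-\frac{a|\gamma\cdot y|^2}{a^2-|\beta|^2}\Big),
$$
and it is positive definite by (\ref{br}). After another linear change of $y$,
$$
\varphi^\flat(y)=\Re G(y)+\tfrac12|y|^2+\Oo(|y|^3),
$$
where $G$ is a holomorphic polynomial. On the graph we have $\partial\varphi=\partial\varphi^\flat$, so the symplectic form restricts to $2i\partial\bar\partial\varphi^\flat$. The piece $K(x_0,r)=\{t=t(y),\ |y|\le r\}$ therefore has the volume
\begin{equation}\label{piece}
(1+\Oo(r))\,(2\pi r^2)^{n-1}/(n-1)!.
\end{equation}

Let $v(y)$ be a polynomial of degree at most $(1-\eps)r^2/h$. Orthogonality of the monomials gives
$$
\int|v|^2e^{-(1-\vartheta)|y|^2/h}L(dy)\le(1-\vartheta)^{1-n-\deg v}\int|v|^2e^{-|y|^2/h}L(dy),\qquad 0<\vartheta<1.
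$$
Taking $\vartheta$ small, we see that the region $|y|^2\ge(1-\eps/2)r^2$ carries a fraction at most $Ce^{-c_\eps r^2/h}$ of the last integral. Put
$$
u_0=\chi_1(y)\chi_2(t-t(y))\,e^{(z_ht+G(y))/h}v(y).
$$
Here $\chi_1$ is supported in $|y|<r$ and equals $1$ for $|y|^2\le(1-\eps/2)r^2$. The cutoff $\chi_2$ equals $1$ near $0$ and has arbitrarily small fixed support. Derivatives of $\chi_1$ give exponentially small terms if $r\le r_0(x_0,\eps)$, since the cubic error in $\varphi^\flat$ only costs a factor $e^{Cr^3/h}$. So do derivatives of $\chi_2$, since $\varphi-\varphi^\flat\asymp|t-t(y)|^2$. Consequently, for some $c>0$ and $h$ small,
\begin{equation}\label{qm}
\|Tu_0\|_\Phi+\|\bar\partial u_0\|_\Phi\le e^{-c/h}\|u_0\|_\Phi.
\end{equation}

We decrease $r_0$ so that the term $\Oo(r)$ in (\ref{piece}) is at most $\eps$ in modulus. By the Vitali covering theorem, finitely many disjoint pieces $K(x_j,r_j)$, with $r_j\le r_0(x_j,\eps)$, have total volume at least $(1-\eps)V(z)$. We choose the cutoffs $\chi_2$ so that the corresponding functions $u_0$ have disjoint supports. Then (\ref{qm}) holds on the direct sum of these spaces. By (\ref{piece}), its dimension is at least
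$$
\sum_j\frac{((1-\eps)r_j^2/h)^{n-1}}{(n-1)!}\ge(1-\Oo(\eps))k_h.
$$
H\"ormander's theorem with the weight $\Phi-h\log(1+|x|^2)$ gives an entire $u$, in the domain of $P$, such that
$$
\|(1+|x|^2)(u-u_0)\|_\Phi\le e^{-c/h}\|u_0\|_\Phi.
$$
Applying (\ref{ibp}) to $u$ and $u_0$, with $g=Tu$, we get $\|Tu\|_\Phi\le Ce^{-c/h}\|u_0\|_\Phi$. Finally, $\|u\|_\Phi\ge\frac12\|u_0\|_\Phi$.
\end{proof}

\noindent
Thus $\log s_k\ge1/(Ch)$ for $k\le(1-\eps)k_h$. Together with Theorem \ref{T1}, this proves (\ref{below}).

\medskip\noindent
{\it Proof of {\rm(\ref{edge})}.} Since $z\notin\Gamma$, there is $\tau\in\C$ with $\Re(\tau z)<0$ and $\Re(\tau\rho_j)>0$ for all $j$. By a path we shall mean a piecewise smooth path in $\C$ which starts at $0$ and eventually follows the ray $\tau\R_+$ to infinity. Integrating the derivative of $e^{tz_h/h}u(e^{-tA}x)$, we find that $u=R(z)f$ is given, for $h$ small and any path $\gamma$, by
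\begin{equation}\label{rep}
u(x)=\frac1h\int_\gamma e^{tz_h/h}f(e^{-tA}x)\,dt.
\end{equation}
For a weight $\Psi$ with $\Psi-\Phi\in C_0^\infty$, put
$$
\varphi_x(t)=\Psi(e^{-tA}x)+\Re(tz),\qquad m_\Psi(x)=\inf_\gamma\max_\gamma\varphi_x.
$$
The function $\varphi_x$ tends linearly to $-\infty$ along the ray. We also recall the mean value estimate $|f|\le Ch^{-n/2}e^{\Psi/h}\|f\|_\Psi$ for holomorphic $f$, and its local version.

By (\ref{ibp}) and ellipticity, there is a closed ball $B$ such that $\|u\|_\Phi\le\|f\|_\Phi+C\|1_Bu\|_\Phi$. Let $S=\sup_B(m_\Phi-\Phi)$. A nearly optimal path for $x$ remains nearly optimal near $x$. So (\ref{rep}) and the compactness of $B$ give
\begin{equation}\label{up}
\|R(z)\|\le e^{(S+o(1))/h}.
\end{equation}
In particular $S>0$, by Proposition \ref{quasi}. Let $0<\eps<S/3$, and choose $x_0\ne0$ with $m_\Phi(x_0)-\Phi(x_0)>S-\eps$.

\medskip\noindent
{\it A good path.} Take $\Psi=\Phi+\chi(x)\Re(\xi\cdot x)$, where $\chi\in C_0^\infty$ equals $1$ on a large ball. We take $\xi\in\C^n$ so small that $|\Psi-\Phi|\le\eps$ and $\Psi$ is uniformly strictly plurisubharmonic. Write $\varphi=\varphi_{x_0}$, $x(t)=e^{-tA}x_0$ and $m=m_\Psi(x_0)$. Then
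$$
m\ge\Phi(x_0)+S-2\eps>\varphi(0).
$$
Where $|\nabla\varphi|$ is small, we have $|x(t)|\asymp1$ and $2\partial_t\varphi=z-p(x(t))-\xi\cdot Ax(t)$. Since $Ax(t)\ne0$, Sard's theorem allows us to choose $\xi$ so that $\varphi$ is a Morse function.

If $|\nabla\varphi|$ is small and $\varphi$ is bounded, then $\Re(tz)$ is bounded. The numbers $\Im(\rho_j/z)$ are nonzero and have the same sign. Along a strip $|\Re(tz)|\le C$, the point $x(t)$ therefore tends to $0$ or to $\infty$, and so $t$ must be bounded. Thus $\varphi$ satisfies the Palais--Smale condition. By Morse theory~\cite{Palais}, for small $\delta>0$ the set $\{\varphi\le m+\delta\}$ retracts onto $\{\varphi\le m-\delta\}$ with finitely many cells attached at the critical points of level $m$. The origin is joined to the far end of the ray in the first set, but not in the second. Hence there is a path $\gamma$ on which $\varphi<m$, except at a finite nonempty set of saddle points of level $m$. Each of them is crossed once, along a straight segment in the negative eigendirection of the Hessian.

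Let $t_*$ be one of these saddle points. The others satisfy $x(t)\ne x(t_*)$. Indeed, $x(t)=x(t_*)$ with $t\ne t_*$ implies that $(t-t_*)\rho_j\in2\pi i\mathbf Z\setminus\{0\}$ for some $j$. Then $\Re((t-t_*)z)\ne0$, so $\varphi(t)\ne\varphi(t_*)$.

\medskip\noindent
{\it The test functions.} Let $\C^{n-1}\ni y\mapsto x_y$ parametrize an affine hyperplane through $x_0$, transversal to $Ax_0$. We use $(t,y)\mapsto e^{-tA}x_y$ as coordinates near $x(t_*)$, and write $B_r$ for the coordinate ball of radius $r$ about $(t_*,0)$. There is a holomorphic polynomial $G$ of degree two such that
$$
\varphi_{x_y}(t)-\Re G(t,y)\asymp|t-t_*|^2+|y|^2,\qquad G(t,0)=m+\beta(t-t_*)^2.
$$
Here $\beta\ne0$, and $\beta(t-t_*)^2\le0$ on $\gamma$ near $t_*$. Fix $r$ so small that $B_r$ avoids the images of the other saddle points.

For a polynomial $v(y)$, put $|v|_r=\sup_{|y|\le r}|v|$ and
$$
f_0=\chi_0\,e^{(G-tz_h)/h}v,
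$$
where $\chi_0\in C_0^\infty(B_r)$ equals $1$ on $B_{r/2}$. Let $f$ be the entire function obtained from $f_0$ by H\"ormander's theorem with the weight $\Psi$. Then $\|f\|_\Psi\le C|v|_r$. By the mean value estimate there is $c_1>0$ such that, for $h$ small,
$$
|f-f_0|\le e^{(\Psi-c_1)/h}|v|_r\ \text{ on }B_{r/4},\qquad|f|\le e^{(\Psi-c_1)/h}|v|_r\ \text{ outside }B_{r/8}.
$$
Insert this in (\ref{rep}), at $x=x_y$ with $|y|\le r'$. Let $\gamma_*$ be the segment of $\gamma$ through $t_*$ on which $|t-t_*|\le r/6$. At every other point of $\gamma$, either $\varphi<m$ or $x(t)\notin B_r$. By compactness there is $c_2>0$ such that, for all sufficiently small $r'$,
$$
u(x_y)=\frac{v(y)}h\int_{\gamma_*}e^{G(t,y)/h}dt+\Oo\big(e^{(m-c_2)/h}\big)|v|_r .
$$
The integral is a truncated Gaussian one, of modulus $h^{1/2}e^{(m+\Oo(r'))/h}$ up to a bounded factor.

Put $\eps'=\min(\eps,c_2/4)$. Fix $r'$ so small that the integral is at least $e^{(m-\eps')/h}$ in modulus for small $h$, and that $\Phi(x_y)\le\Phi(x_0)+\eps$. If $\deg v\le\delta/h$ with $\delta>0$ small, then
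$$
|v|_{r'}\ge(r'/r)^{\delta/h}|v|_r\ge e^{-\eps'/h}|v|_r.
$$
Hence $|u(x_y)|\ge e^{(m-2\eps)/h}|v|_r$ for some $|y|\le r'$. By the mean value estimate, $\|u\|_\Phi\ge e^{(S-6\eps)/h}|v|_r$, whereas $\|f\|_\Phi\le Ce^{\eps/h}|v|_r$.

These functions $f$ form a space of dimension at least $(\delta/h)^{n-1}/(n-1)!$. Therefore $s_k\ge e^{(S-8\eps)/h}$ for $k\le k_h/C$. In view of (\ref{up}), this gives (\ref{edge}), and Theorem \ref{T2} is proved. \hfill$\Box$

\section{The determinant and end of the proofs}

It remains to prove Theorem \ref{T3}. We put
$$
f(w)=1-e^{\eta(z-w)},\qquad K=e^{\eta(z-P)},\qquad B=1-K.
$$
The only possible zero of $f$ in $\Sigma$ is $z$. Let $\beta_1\le\beta_2\le\cdots$ be the min-max values of $|B|$.

We first compare $\beta_k$ with $1/s_k$. Since $B=\big(\int_0^\eta e^{t(z-P)}dt\big)T$ and $P$ is accretive, we have $\beta_k\le C/s_k$. In the other direction, the function $g(w)=(w-z)/(e^{\eta(w-z)}-1)$ is holomorphic and exponentially decaying in a uniform neighborhood of $\Sigma$. The numerical range and the spectrum of $P$ lie in $\Sigma$, so $\|R(w)\|\le1/\dist(w,\Sigma)$. The Cauchy integral then defines $g(P)=\Oo(1)$, and $TK=g(P)B$. If $\|Bu\|\le\beta\|u\|$ with $\beta\le1/2$, it follows that $\|Ku\|\ge\|u\|/2$ and $\|TKu\|\le C\beta\|Ku\|$. Thus
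\begin{equation}\label{cmp}
\beta_k\asymp1/s_k\quad\text{whenever one of the two is sufficiently small.}
\end{equation}

By the general Mehler formula~\cite{Ho95}, the semiclassical Weyl symbol of $e^{-\eta P}$ is
$$
(\det\cos(\eta hF))^{-1/2}\exp\big(-h^{-1}\sigma(X,\tan(\eta hF)X)\big).
$$
It tends to $e^{-\eta q}$ in $\mathcal S(\R^{2n})$ as $h\to0$. Hence $M=1-B^*B$ has norm $\Oo(1)$ and trace norm $\Oo(h^{-n})$, and
$$
(2\pi h)^n\tr M^j\to\int(1-|f(q)|^2)^j\,dX,\qquad j\ge1.
$$
By polynomial approximation the corresponding limit holds for $\tr(M\psi(M))$, for any continuous $\psi$. In particular, for $0<\delta<1$,
\begin{equation}\label{szego}
(2\pi h)^n\tr\log\max(|B|,\delta)\to\int\log\max(|f(q)|,\delta)\,dX.
\end{equation}

On the other hand, $K$ is of trace class, and
$$
\tr\log|B|=\log|\det B|=\sum_\alpha\log|f(\mu_\alpha)|.
$$
Since $\Re\rho_j>0$, at most $C(r+h)h^{-n}$ of the $\mu_\alpha$ lie within distance $r\le1$ of $z$. Their contribution to the sum is therefore
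$$
\Oo\big(h^{-n}\big)\big(r\log(1/r)+h\log^+(1/d)\big),\qquad h\le r\ll1.
$$
The remaining terms form a Riemann sum. Our assumption on $d$ thus gives
\begin{equation}\label{riem}
(2\pi h)^n\tr\log|B|\to(2\pi)^n\int_{[0,\infty)^n}\log|f(\rho\cdot a)|\,da=\int\log|f(q_0)|\,dX.
\end{equation}
The function $\log|f(q)|$ is integrable, because $\vol\{|q-z|\le r\}\le Cr$. Subtracting (\ref{riem}) from (\ref{szego}), we obtain
\begin{equation}\label{lim}
\lim_{\delta\to0}\,\lim_{h\to0}\,(2\pi h)^n\sum_k\log^+\frac\delta{\beta_k}=U(z).
\end{equation}

By (\ref{crude}), there are $\Oo(h^{1/2-n})$ indices with $s_k\ge1/h$. For each of them, (\ref{cmp}) gives $\log^+(\delta/\beta_k)=\log s_k+\Oo_\delta(1)$. By (\ref{cmp}) and (\ref{crude}), the other indices contribute at most
$$
\int_h^{C\delta}\#\{k;\ s_k\ge1/r\}\,\frac{dr}r\le Ch^{-n}\Big(\delta+h^{1/2}\log\frac1h\Big)
$$
to the sum in (\ref{lim}). Letting first $h\to0$ and then $\delta\to0$, we get (\ref{prod}). This completes the proof of Theorem \ref{T3}.

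\end{document}
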